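\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Information Rate of Narrowband Intersymbol Interference Channels Is the Smaller of the Input Entropy and the Gaussian Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed form is obtained for the information rate of a Gaussian intersymbol interference (ISI) channel whose gain is concentrated on a small part of the band, as in high-density recording and faster-than-Nyquist signaling. For independent and identically distributed inputs on any finite real alphabet, the rate approaches the smaller of the input entropy and the Gaussian-input rate as the occupied band shrinks. The convergence is uniform over all responses and signal-to-noise ratios (SNRs), provided that the band consists of a bounded number of intervals. The taps are not assumed random. Uniform inputs attain capacity in this limit, and uncoded detection has a sharp threshold. In particular, binary faster-than-Nyquist signaling at high SNR attains the Shannon capacity to first order with one symbol per bit, where the Shamai--Laroia expression predicts about 85\% of it. The proof has two steps. First, any equivocation left at the receiver is used to build input perturbations that barely change the output entropy. Second, a sum of many such perturbations is shown to carry the full Gaussian rate.
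\end{abstract}

\begin{IEEEkeywords}
Channel capacity, decision feedback equalizer, faster-than-Nyquist signaling, information rate, intersymbol interference, lower bounds.
\end{IEEEkeywords}

\section{Introduction}

The symmetric information rate (SIR) of an intersymbol interference (ISI) channel is the mutual information per symbol when the inputs are independent and uniform on the signaling alphabet. It is the usual benchmark for coded systems on such channels, and the usual estimate of their capacity. When the response is short, the SIR can be found accurately by simulating a trellis recursion \cite{Pfister01,Arnold06}. The trellis grows exponentially with the channel memory. Long responses are therefore handled with reduced-state auxiliary channels \cite{Arnold06,Sadeghi09}, whose bounds come with no guarantee of tightness.

The analytical alternative reduces the channel to one scalar decision. The zero-forcing decision feedback equalizer (DFE) gives the bound of Shamai, Ozarow and Wyner \cite{Shamai91}. Shamai and Laroia \cite{Shamai96} used the minimum mean-squared-error DFE, and conjectured that its residual interference may be replaced by Gaussian noise. That conjecture is false in general \cite{Abbe12,Carmon15}, but the resulting expression remains the standard estimate \cite{CSW15}. Jeong and Moon \cite{Jeong12} found provable bounds of similar accuracy by treating the largest residual taps exactly. They left open the case of very long responses without dominant taps.

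Such responses arise in two ways. One is rich scattering. The other is a symbol rate far above the bandwidth of the channel, as in high-density recording and in faster-than-Nyquist signaling \cite{Mazo75}. This paper determines the information rate in the second case. Let $H_0$ be the entropy of an input symbol, and let $C_G$ be the rate of independent Gaussian inputs of the same power, which is a single integral of the channel spectrum. The rate can never exceed $\min\{H_0,C_G\}$. We prove that it approaches this value, for every response, as the band that carries $C_G$ shrinks. Thus the finite alphabet costs nothing until it is exhausted. The result also gives the limiting capacity and the threshold for uncoded detection.

The two extremes of this statement were known. Yoo and Cho \cite{Yoo10} showed that binary signaling approaches the Gaussian rate when the symbol rate grows at a fixed signal-to-noise ratio (SNR); there $C_G\to0$. At the other end, the bounds of \cite{Shamai91,Carmon15} show that the rate tends to $H_0$ on a fixed channel as the SNR grows; there $C_G\to\infty$. We treat the range in which $C_G$ is comparable to $H_0$. Exact rates and all-or-nothing thresholds are known for linear channels with independent Gaussian coefficients \cite{Reeves19,RXZ19}, through arguments that average over the coefficients. For a fixed response one must instead rule out arithmetic coincidences among the noiseless outputs. Such coincidences do lower the entropy of $\sum_k\pm\lambda^k$ for certain $\lambda$, as Garsia showed \cite{Garsia63}.

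The first step of our proof adapts an idea of Hochman \cite{Hochman14} from the study of those sums. Part of the input remains uncertain at the receiver, and adding an independent copy of that part barely increases the output entropy. By the Kaimanovich--Vershik inequality \cite{KV83,Madiman08}, the same holds for a sum of many copies. Hochman then applies an inverse theorem in a fixed dimension. Our dimension is unbounded, and we use instead a decision-feedback estimate on a sparse pattern of positions. That estimate rests on polynomial extrapolation in the spirit of \cite{Borwein97,Kovrijkine01}. A comparison with Gaussian entropy was used for Garsia's problem by Breuillard and Varj\'u \cite{BV20}, where it determines the rate up to a constant factor. The result here is asymptotic: no explicit speed of convergence is obtained, and wideband scattering channels are not covered.

Section~\ref{sec:bound} states the bound and reduces it to a family of finite-dimensional channels. Section~\ref{sec:J} bounds the rate of that family. Section~\ref{sec:app} treats capacity, uncoded detection and two examples, and Section~\ref{sec:conc} concludes.

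\section{A Provable Lower Bound to the Information Rate}\label{sec:bound}

Consider the real channel
\[
Y_k=\sum_i h_iX_{k-i}+N_k,\qquad g(\theta)=\Big|\sum_k h_ke^{-\mathrm{i}k\theta}\Big|^2,
\]
where the $N_k$ are independent standard Gaussian variables. The response may be infinite, but $g$ is bounded. The SNR is absorbed in $g$, and logarithms are natural. The inputs take values in a finite set $\cX\subset\mathbb R$ and have zero mean and unit variance.

We allow the receiver to have finite-valued side information $S_k$. The pairs $(X_k,S_k)$ are independent and identically distributed (i.i.d.) and independent of the noise, and $H_0=H(X_0\mid S_0)$. Side information is needed only for Corollary~\ref{cor:threshold}, so $S_k$ may be taken constant on a first reading.

For a positive semidefinite matrix $G$ and a random vector $U$ with side information $V$, write
\[
\cE_G(U\mid V)=I(U;\,G^{1/2}U+N\mid V),
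\]
where $N$ is an independent standard Gaussian vector. This is the information across any linear Gaussian channel with Gram matrix $G$, and it is nondecreasing in $G$. If the pairs $(U,V)$ and $(U',V')$ are independent, then
\begin{equation}\label{eq:gain}
\cE_G(U+U'\mid V,V')-\cE_G(U'\mid V')=I\big(U;\,G^{1/2}(U+U')+N\mid V,V'\big).
\end{equation}
Call this the gain from adding $U$ to $U'$. It is nonnegative. By data processing, \emph{the gain can only decrease when a further independent term, with its own side information, is added to $U'$.} This is the form of the Kaimanovich--Vershik inequality that we use.

\begin{definition}
Let $\Gamma_m$ be the $m\times m$ Toeplitz matrix with symbol $g$. Let $X$ and $S$ denote the first $m$ inputs and their side information. For a subset $E$ of the circle, define
\[
\cI(g)=\lim_{m\to\infty}\frac1m\cE_{\Gamma_m}(X\mid S),\qquad
C_G(g;E)=\frac1{4\pi}\int_E\log(1+g(\theta))\,d\theta .
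\]
We write $C_G(g)$ when $E$ is the whole circle.
\end{definition}

The limit exists because \eqref{eq:gain} makes the sequence subadditive. For uniform inputs without side information, $\cI(g)$ is the SIR. The Gaussian maximum-entropy bound and Szeg\H{o}'s theorem give
\begin{equation}\label{eq:upper}
\cI(g)\le\min\{H_0,\,C_G(g)\}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix the law of $(X_0,S_0)$, an integer $\nu\ge1$ and $\varepsilon>0$. There is an $\alpha>0$ with the following property. For every channel $g$, and every set $E=-E$ that is a union of at most $\nu$ arcs of total length at most $\alpha$,
\[
\cI(g)\ge\min\{H_0,\,C_G(g;E)\}-\varepsilon .
\]
\end{theorem}

The number $\alpha$ does not depend on the length of the response, its shape or the SNR.

We first pass to a limiting channel. Suppose the theorem fails along channels $g_r$ and sets $E_r$ whose lengths tend to zero. Set $g_r$ to zero outside $E_r$, and scale it down if necessary so that $C_G(g_r)\le H_0$. This can be done without changing $\min\{H_0,C_G(g_r;E_r)\}$, and it does not increase $\cI(g_r)$. So we may assume
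\begin{equation}\label{eq:contra}
\cI(g_r)<C_G(g_r)-\varepsilon,\qquad C_G(g_r)\le H_0 .
\end{equation}
Along a subsequence, the measures $\frac1{4\pi}\log(1+g_r)\,d\theta$ converge weakly to a measure with at most $\nu$ atoms. Let these be masses $u_a>0$ at distinct points $\zeta_a$ of the unit circle. They are symmetric under conjugation, and $u=\sum_au_a$ lies in $[\varepsilon,H_0]$. The spectral factors
\[
O_r(z)=\exp\Big(-\frac1{4\pi}\int_{-\pi}^{\pi}\frac{e^{\mathrm i\theta}+z}{e^{\mathrm i\theta}-z}\log(1+g_r(\theta))\,d\theta\Big)
\]
satisfy $|O_r|^2=1/(1+g_r)$ almost everywhere on the circle. They converge locally uniformly in the disc, and hence coefficientwise, to
\begin{equation}\label{eq:Theta}
\Theta(z)=\exp\Big(-\sum_au_a\frac{\zeta_a+z}{\zeta_a-z}\Big)=\sum_{k\ge0}\Theta_kz^k .
\end{equation}
This function is bounded, has real coefficients, and has modulus one almost everywhere on the circle. In particular $\Theta_0=e^{-u}$ and $\sum_k\Theta_k^2=1$.

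\begin{definition}
Let $T_m$ be the $m\times m$ lower triangular Toeplitz matrix with entries $\Theta_{i-j}$. Put
\[
G_m=(T_mT_m^\T)^{-1}-I,\qquad d_m=\tr(I-T_mT_m^\T),\qquad
J_m=\cE_{G_m}(X\mid S),\qquad J^*=\limsup_{m\to\infty}\frac{J_m}{m}.
\]
\end{definition}

Multiplication by $\Theta$ is an isometry of the Hardy space $H^2$. Hence $T_mT_m^\T$ is the leading block of the orthogonal projection onto $\Theta H^2$, and $G_m\succeq0$. Moreover
\begin{equation}\label{eq:det}
\det(I+G_m)=e^{2um},\qquad d_m=\sum_{k<m}\sum_{i>k}\Theta_i^2=o(m).
\end{equation}
Thus the channel $G_m$ has Gaussian rate $u$ but only $o(m)$ effective dimensions.

We will twice use the following bound. Suppose $U$ can be estimated from data $\Omega$ with error correlation matrix $\Sigma$, and $N'$ is standard Gaussian and independent of $(U,\Omega)$. Subtracting the estimate and applying the maximum-entropy bound gives
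\begin{equation}\label{eq:look}
I(U;\,G^{1/2}U+N'\mid\Omega)\le\tfrac12\log\det(I+G^{1/2}\Sigma G^{1/2})\le\tfrac12\tr(G\Sigma).
\end{equation}
For $G=G_m$ and $\Sigma=T_mT_m^\T$, the right side is $d_m/2$.

\begin{lemma}\label{lem:limit}
$\liminf_{r\to\infty}\cI(g_r)\ge J^*$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:limit}.
\end{IEEEproof}

\begin{proposition}\label{prop:J}
For every function $\Theta$ of the form \eqref{eq:Theta}, $J^*\ge\min\{H_0,u\}$.
\end{proposition}

The proposition is proved in the next section. Together with Lemma~\ref{lem:limit}, it gives $\liminf\cI(g_r)\ge u=\lim C_G(g_r)$. This contradicts \eqref{eq:contra} and proves Theorem~\ref{thm:main}.

\section{Bounding $J^*$}\label{sec:J}

Throughout this section, $\cE=\cE_{G_m}$ and $Y=G_m^{1/2}X+N$. For an interval $B\subset[0,m)$, the vectors $X_B$, $X_{<B}$ and $X_{>B}$ hold the symbols in, before and after $B$. They are padded with zeros where needed.

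\subsection{Blocks That the Receiver Barely Sees}

Let $B$ have length $n$. Give the receiver a separate look at the block,
\[
R_B=G_n^{1/2}X_B+N_B',
\]
with fresh noise. The information about the block that $Y$ adds to this look is
\[
\epsilon_B=I(X_B;Y\mid X_{<B},R_B,S).
\]
By \eqref{eq:gain}, $\epsilon_B$ is the gain from adding $X_B$, with side information $(R_B,S_B)$, to $X_{>B}$.

\begin{lemma}\label{lem:blocks}
For every $\delta>0$ there is an $n$ with two properties. First,
\[
H(X_B\mid R_B,S_B)\ge n(H_0-J^*-\delta).
\]
Second, for all large $m$ and every partition of the integers into consecutive intervals of length $n$, the intervals contained in $[0,m)$ satisfy $\sum_B\epsilon_B\le3\delta m$.
\end{lemma}

\begin{IEEEproof}
Choose $n$ with $d_n\le\delta n$ and $|J_n/n-J^*|\le\delta/2$. The first property follows from $H(X_B\mid R_B,S_B)=nH_0-J_n$.

Let $B$ begin at $k$. The matrix $T_m^{-1}$ is lower triangular and Toeplitz, so the restriction of $I+G_m$ to $[k,m)$ equals $I+G_{m-k}$. The linear estimate of the symbols in $[k,m)$ from $(Y,X_{<B})$ therefore has error covariance $T_{m-k}T_{m-k}^\T$. Its leading $n\times n$ block is $T_nT_n^\T$. Expanding $I(X_B;Y,R_B\mid X_{<B},S)$ in both orders and using \eqref{eq:look}, we get
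\[
J_n+\epsilon_B\le I(X_B;Y\mid X_{<B},S)+d_n/2 .
\]
By the chain rule, the mutual informations on the right sum to at most $J_m$. There are $m/n+O(1)$ intervals, so
\[
\sum_B\epsilon_B\le J_m-m(J^*-\delta)+O(1).
\]
Finally, $J_m\le m(J^*+\delta)$ for all large $m$.
\end{IEEEproof}

If $J^*<H_0$, a block thus keeps a positive entropy per symbol after the look, although $Y$ says almost nothing more about it.

\subsection{A Wide Input on a Sparse Pattern}

Fix integers $K\ge2$, $\ell$ and $M$. Put $L=K\ell$, and let $m$ be a multiple of $L$. Divide $[0,m)$ into periods of length $L$, and let $\cA$ consist of the last $\ell$ positions of each period. We call these groups of $\ell$ positions \emph{runs}. The density of $\cA$ is $1/K$.

Take $M$ independent copies $(X^j,S^j)$ of the source on $\cA$, independent of $(X,S)$, and set
\[
Z=X^1+\dots+X^M .
\]
For each copy, partition the integers into intervals of length $n$ with an independent uniform offset. Call an interval \emph{complete} if it lies in $\cA$. Let $V^j$ consist of the offset, the sequence $S^j$, a look $R_B^j$ at each complete interval, and the symbols of $X^j$ outside the complete intervals. Put $V=(V^1,\dots,V^M)$.

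Condition on the offsets, and add the pieces of $Z$ to $X$ one at a time. The symbols outside the complete intervals are known and give no gain. A complete interval $B$ is added to a sum that contains $X_{>B}$ as an independent term, so its gain is at most $\epsilon_B$. With $n$ as in Lemma~\ref{lem:blocks} and $m$ large, it follows that
\begin{equation}\label{eq:cheap}
\cE(Z\mid V)\le\cE(X+Z\mid S,V)\le J_m+3M\delta m .
\end{equation}

We now bound the left side from below by decision feedback on $\cA$. For $k\in\cA$, define $\phi_k\ge0$ by
\begin{equation}\label{eq:phi}
e^{2\phi_k}=\min\big\{x^\T(I+G_m)x:\ x_k=1,\ x\text{ supported on }\cA\cap[k,m)\big\}.
\end{equation}
For Gaussian inputs on $\cA$, the number $\phi_k$ is the information carried by position $k$ when the earlier symbols are known.

\begin{lemma}\label{lem:dfe}
Suppose $H(X_B\mid R_B,S_B)\ge cn$ with $c>0$. There is a constant $C_0$, depending only on $c$ and $\cX$, such that for all $\tau\ge0$ and $M\ge e^{2\tau}$,
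\[
\cE(Z\mid V)\ge\sum_{k\in\cA}\min\{\phi_k,\tau\}-m\Big(\frac{C_0}{K}+\frac{n\log M}{L}\Big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dfe}.
\end{IEEEproof}

The loss $C_0$ is paid only at the positions of $\cA$, which is why the pattern is taken sparse. It remains to show that the pattern carries the full Gaussian rate, and that this rate is not concentrated on a few positions.

\begin{lemma}\label{lem:linear}
For every $K\ge2$ and $\eta>0$ there is a finite $\tau$, depending only on $\Theta$, $K$ and $\eta$, such that for every sufficiently large $\ell$,
\[
\liminf_{m\to\infty}\frac1m\sum_{k\in\cA}\min\{\phi_k,\tau\}\ge u-\eta .
\]
Here $m$ runs over the multiples of $L$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:linear}.
\end{IEEEproof}

It is essential that $\tau$ does not depend on $\ell$. This is also the only place where the particular form \eqref{eq:Theta} matters. If $\Theta$ were allowed a zero inside the disc, the last symbol of a run could absorb a fixed fraction of the rate, and Garsia's examples would contradict Proposition~\ref{prop:J}.

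\subsection{Proof of Proposition~\ref{prop:J}}

Assume $J^*<H_0$, since otherwise there is nothing to prove. Put $c=(H_0-J^*)/2$, let $C_0$ be the constant of Lemma~\ref{lem:dfe}, and fix $\eta>0$. Choose the parameters in the following order.
\begin{enumerate}
\item Take $K\ge\max\{2,C_0/\eta\}$.
\item Take $\tau$ from Lemma~\ref{lem:linear}, and put $M=\lceil e^{2\tau}\rceil$.
\item Put $\delta=\min\{c,\eta/(3M)\}$, and take $n$ from Lemma~\ref{lem:blocks}. Then $H(X_B\mid R_B,S_B)\ge cn$.
\item Take $\ell$ large enough for Lemma~\ref{lem:linear}, and so that $n\log M\le\eta L$.
\end{enumerate}
For large multiples $m$ of $L$, inequality \eqref{eq:cheap} and Lemma~\ref{lem:dfe} give
\[
\frac{J_m}{m}\ge\frac1m\sum_{k\in\cA}\min\{\phi_k,\tau\}-3\eta .
\]
Lemma~\ref{lem:linear} now yields $J^*\ge u-4\eta$. Since $\eta$ is arbitrary, $J^*\ge u$. \hfill$\blacksquare$

\section{Application to ISI Channels and Examples}\label{sec:app}

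\subsection{Capacity and Uncoded Detection}

Call a sequence of channels $g_r$ \emph{narrowband} if there are sets $E_r=-E_r$, each a union of a bounded number of arcs, such that
\[
|E_r|\to0\qquad\text{and}\qquad C_G(g_r)-C_G(g_r;E_r)\to0 .
\]
Let $C_\cX(g)$ be the capacity over all inputs with values in $\cX$, with or without memory.

\begin{corollary}\label{cor:cap}
For every narrowband sequence,
\[
\cI(g_r)-\min\{H_0,C_G(g_r)\}\to0 .
\]
If the input is uniform on $\cX$ and there is no side information, then also $C_\cX(g_r)-\cI(g_r)\to0$.
\end{corollary}

\begin{corollary}\label{cor:threshold}
Let $g_r$ be narrowband with $C_G(g_r)\to u$, and send a block of $m$ uncoded i.i.d.\ symbols, producing the output $Y$. Let $m\to\infty$ first and then $r\to\infty$.
\begin{enumerate}
\item If $u<H(X_0)$, then $m^{-1}\sum_kI(X_k;Y)\to0$.
\item If $u\ge H(X_0)$, and each symbol is independently a known pilot with any fixed probability $p>0$, then the symbol error rate of maximum a posteriori detection tends to zero.
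\end{enumerate}
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. Below the threshold, the output carries the whole Gaussian rate about the sequence but almost nothing about an individual symbol.

\subsection{Examples}

\emph{Faster-than-Nyquist signaling.} Send equiprobable binary symbols every $T$ seconds on sinc pulses of bandwidth $W<1/(2T)$. Let $\rho=P/(N_0W)$ be the SNR, and let $C=W\log_2(1+\rho)$ be the Shannon capacity in bits per second. Then $g=\rho$ for $|\theta|\le2\pi WT$ and $g=0$ elsewhere, so $C_G$ equals $CT$ bits.

Fix $\lambda>0$, set the symbol rate to $1/T=\lambda C$, and let $\rho\to\infty$. Then $WT\to0$, and Corollary~\ref{cor:cap} shows that the information rate in bits per second is
\[
\big(\min\{\lambda,1\}+o(1)\big)\,C .
\]
One binary symbol per bit of capacity is therefore enough to attain capacity to first order. For $\lambda\le1$, Corollary~\ref{cor:threshold} shows that a vanishing bit error rate needs only an arbitrarily small fraction of pilots, and no error-correcting code.

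The scalar formulas miss this behavior. The unbiased DFE of \cite{Shamai96} has output SNR $R=e^{2C_G}-1$, which equals $3$ at $\lambda=1$. The Shamai--Laroia expression is the binary-input mutual information at that SNR, about $0.85$ bit, while the SIR tends to $1$ bit. The bounds of \cite{Jeong12} also stay away from $1$ bit, since Jensen's inequality shows that their loss term $F$ is at least $\log(1+e^{-2R})$.

\emph{High-density recording.} For a Lorentzian transition response of normalized density $D$, with aliasing neglected,
\[
g(\theta)=4\rho\sin^2(\theta/2)\,e^{-D|\theta|}.
\]
Let $D\to\infty$ with $(\log\rho)^2/(4\pi D)\to u\in(0,\infty)$. Outside $E=\{|\theta|\le2(\log\rho)/D\}$ we have $g\le4/\rho$. On $E$,
\[
\log(1+g)=(\log\rho-D|\theta|)^++O\big(1+\big|\log|\theta|\big|\big).
\]
The family is therefore narrowband, and $C_G\to u$. The binary SIR and the binary capacity both tend to $\min\{\log2,u\}$. The threshold for uncoded detection is $\log\rho\sim\sqrt{4\pi D\log2}$.

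\section{Conclusion}\label{sec:conc}

The information rate of a finite-alphabet i.i.d.\ input on a narrowband ISI channel is asymptotically the smaller of the input entropy and the Gaussian rate. The formula requires one integral, holds for every response, and gives the capacity and the uncoded detection threshold in the same limit.

Three questions remain open here. The proof gives no explicit dependence of $\alpha$ on $\varepsilon$, so it does not bound the loss in decibels at a given density. It does not say whether the limit on the number of arcs can be removed. It also provides no efficient detector that reaches the threshold.

\appendices

\section{Proof of Lemma~\ref{lem:limit}}\label{app:limit}

Fix $r$ and $m$. Let $Y^+$ be the full output of the channel $g_r$ when the source is sent at all times $k\ge0$ and zero is sent before. Let $X=(X_0,\dots,X_{m-1})$, and let $S$ now denote all the side information.

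Split a long transmitted block into intervals of length $m$ and apply the chain rule. In each term the earlier symbols are known and can be subtracted. Continuing the input forever adds independent interference, which can only reduce the term. Hence
\[
\cI(g_r)\ge\frac1mI(X;Y^+\mid S).
\]

Let $\Gamma$ be the semi-infinite Toeplitz matrix of $g_r$, and let $T(f)$ denote multiplication by $f$ on $H^2$. Both $O_r$ and $1/O_r$ are bounded, and $I+\Gamma=T(1/O_r)^\T T(1/O_r)$. The linear estimate of the input from $Y^+$ therefore has error covariance
\[
(I+\Gamma)^{-1}=T(O_r)T(O_r)^\T .
\]
Its leading $m\times m$ block $\Sigma_r$ depends only on the first $m$ coefficients of $O_r$. Thus $\Sigma_r\to T_mT_m^\T$.

Put $R=G_m^{1/2}X+N'$ with fresh noise. By \eqref{eq:look},
\[
I(X;Y^+\mid S)\ge I(X;R\mid S)-I(X;R\mid Y^+,S)\ge J_m-\tfrac12\tr(G_m\Sigma_r).
\]
It follows that $\liminf_r\cI(g_r)\ge(J_m-d_m/2)/m$ for every $m$. Take the upper limit in $m$ and use \eqref{eq:det}.

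\section{Proof of Lemma~\ref{lem:dfe}}\label{app:dfe}

Let $a$ be the minimum distance of $\cX$. Put $\bar Z_k=\lfloor Z_k/a\rfloor$ and $Y'=G_m^{1/2}Z+N$. The chain rule and data processing give
\begin{equation}\label{eq:chain}
\cE(Z\mid V)\ge\sum_{k\in\cA}\big[H(\bar Z_k\mid Z_{<k},V)-H(\bar Z_k\mid Z_{<k},Y')\big].
\end{equation}

\emph{The first entropy.} Call $k$ interior if it is at distance at least $n$ from both ends of its run. At most $2nm/L$ positions are not interior. In every copy, an interior $k$ lies in a complete interval, at a uniformly random place. By the chain rule,
\[
H(X_k^j\mid X_{<k}^j,V^j)=\tfrac1nH(X_B\mid R_B,S_B)\ge c .
\]
By Fano's inequality, the best guess of $X_k^j$ from these data errs with probability at least some $p_0>0$ that depends only on $c$ and $|\cX|$.

Write the conditional law of $X_k^j$ as a mixture of point masses and a fair coin between its two most likely values. The weight of the coin is twice the second largest probability. Its mean weight is therefore at least $q=2p_0/|\cX|\le1$.

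Reveal $V$, all the $X_{<k}^j$, and the mixture component of each copy. The copies are independent, so the number $t$ of coins is binomial with $M$ trials and success probability at least $q$. Given these data, $Z_k$ is a constant plus a sum $\sum_{i\le t}\pm v_i$ with independent fair signs and $|v_i|\ge a/2$. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos45}, such a sum falls in any half-open interval of length $a$ with probability at most
\[
2^{-t}\binom{t}{\lfloor t/2\rfloor}\le(t+1)^{-1/2}.
\]
Since $\mathrm E[(t+1)^{-1}]\le1/(qM)$, Jensen's inequality gives
\[
H(\bar Z_k\mid Z_{<k},V)\ge\tfrac12\mathrm E\log(t+1)\ge\tfrac12\log(qM).
\]
At the other positions the entropy is nonnegative, so it falls short of this bound by at most $\frac12\log M$.

\emph{The second entropy.} Without conditioning on $V$, the coordinates of $Z$ on $\cA$ are i.i.d.\ with variance $M$. Let $\hat Z_k$ be the best linear estimate of $Z_k$ from $(Y',Z_{<k})$. Its mean squared error is the reciprocal of the minimum in \eqref{eq:phi}, with $I+G_m$ replaced by $M^{-1}I+G_m$. Since $M^{-1}I+G_m\succeq M^{-1}(I+G_m)$, the error is at most $Me^{-2\phi_k}$.

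We use the dithering bound of \cite{Ozarow90}. Let $\omega$ be independent and uniform on $[0,1)$. The conditional entropy of $\bar Z_k$ equals the conditional differential entropy of $\bar Z_k+\omega$, and $|\bar Z_k+\omega-Z_k/a|\le1$. Subtracting $\hat Z_k/a$, we obtain
\begin{align*}
H(\bar Z_k\mid Z_{<k},Y')&\le\tfrac12\log\big[4\pi e\,(a^{-2}Me^{-2\phi_k}+1)\big]\\
&\le\tfrac12\log M-\min\{\phi_k,\tau\}+\tfrac12\log\big[4\pi e\,(a^{-2}+1)\big],
\end{align*}
where the second line uses $M\ge e^{2\tau}$. Substituting both estimates in \eqref{eq:chain} proves the lemma with $C_0=\frac12\log[4\pi e(a^{-2}+1)/q]$.

\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Identify square-summable sequences on $\{0,1,\dots\}$ with power series in $H^2$. Let $\cK$ be the orthogonal complement of $\Theta H^2$, and let $\|p\|_\Theta$ be the distance from $p$ to $\Theta H^2$. Let $\sigma$ be the backward shift, $(\sigma\xi)_t=\xi_{t+1}$.

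For a real polynomial $\psi$, let $[\psi]$ be its distance to $\Theta H^\infty$ in the supremum norm. Then
\begin{equation}\label{eq:calc}
\|\psi p\|_\Theta\le[\psi]\,\|p\|\quad(p\in H^2),\qquad
\|\psi(\sigma)\xi\|\le[\psi]\,\|\xi\|\quad(\xi\in\cK).
\end{equation}
The second inequality follows from the first, because $\langle\psi(\sigma)\xi,p\rangle=\langle\xi,\psi p\rangle$. Since $\Theta$ has real coefficients, allowing complex coefficients does not change these distances. From now on $\nu$ is the number of atoms, and $\ell$ is assumed large.

\subsection{Polynomials Close to Multiples of $\Theta$}

Define the real polynomial $b_s(y)=\prod_a(1-\bar\zeta_a^{\,s}y)$. We claim that for all integers $s,j\ge1$,
\begin{equation}\label{eq:bern}
[\,b_s(z^s)^j\,]\le(Cs/j)^j,\qquad C=2e\,u\,8^{\nu}.
\end{equation}
Put $w_a=(\zeta_a+z)/(\zeta_a-z)$, which has positive real part in the disc. Since $1-\bar\zeta_az=2/(1+w_a)$,
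\[
(1-\bar\zeta_az)^j=2^j\int_0^\infty\frac{t^{j-1}e^{-t}}{(j-1)!}\,e^{-tw_a}\,dt .
\]
The part with $t>u_a$ lies in $e^{-u_aw_a}H^\infty$. The part with $t<u_a$ has modulus at most $(2u)^j/j!$.

Multiply by $\big(\sum_{i<s}(\bar\zeta_az)^i\big)^j$, which has modulus at most $s^j$. Then $x_a=(1-(\bar\zeta_az)^s)^j$ differs from an element of $e^{-u_aw_a}H^\infty$ by a function $e_a$ with $|e_a|\le\Delta=(2eus/j)^j$. Also $|x_a|\le2^j$.

The product $\prod_a(x_a-e_a)$ lies in $\Theta H^\infty$. If $\Delta\le2^j$, it differs from $\prod_ax_a=b_s(z^s)^j$ by at most
\[
\nu\Delta\,2^{(j+1)(\nu-1)}\le8^{\nu j}\Delta .
\]
If $\Delta>2^j$, then \eqref{eq:bern} follows from the trivial bound $2^{\nu j}$.

\subsection{A Sampling Inequality}

Call a set $\cD$ of nonnegative integers \emph{thick} if, for every $t\ge0$, it contains $\ell$ consecutive integers of which the first lies in $(t,t+2L]$. Write $\|\xi\|_\cD$ for the norm of $\xi$ restricted to $\cD$. We claim that there is a $C_1=C_1(\Theta,K)>0$ such that, for every thick $\cD$,
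\begin{equation}\label{eq:samp}
\|\xi\|\le\Lambda\|\xi\|_\cD\quad(\xi\in\cK),\qquad\Lambda=e^{C_1\sqrt L}.
\end{equation}

Set
\[
\gamma=2^{6K\nu},\qquad j=\big\lceil\sqrt{2C\gamma L}\,\big\rceil,\qquad s=\lfloor\ell/(\nu j)\rfloor,\qquad P=\lceil2L/s\rceil .
\]
For large $\ell$ we have $s\ge\ell/(2\nu j)\ge1$, and hence $P\le5K\nu j$. For $1\le i\le P$, let $F_i$ be the Taylor polynomial of $b_s(y)^{-j}$ through degree $i-1$. Then
\begin{equation}\label{eq:bezout}
1=y^iA_i(y)+F_i(y)\,b_s(y)^j
\end{equation}
for a polynomial $A_i$ of degree less than $\nu j$. The coefficients of $b_s^{-j}$ are bounded in modulus by the coefficients $c_l$ of $(1-y)^{-\nu j}$, and
\[
\sum_{l<P}c_l=\binom{\nu j+P-1}{\nu j}\le\gamma^j .
\]
The absolute values of the coefficients of $A_i$ therefore sum to at most $(2^\nu\gamma)^j$.

Given $t$, take a string of $\ell$ consecutive elements of $\cD$ as in the definition of thickness. Let $i$ be the least integer for which $t+si$ is at or beyond its first element. Then $1\le i\le P$. The points $t+s(i+l)$, $0\le l<\nu j$, all lie in the string, and hence in $\cD\cap(t,t+3L]$. Apply \eqref{eq:bezout} to $\xi$ with $y=\sigma^s$, and put $\xi'=b_s(\sigma^s)^j\xi$. This gives
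\[
|\xi_t|\le(2^\nu\gamma)^j\,\|\xi\|_{\cD\cap(t,t+3L]}+\sum_{l<P}c_l\,|\xi'_{t+sl}| .
\]
Take the $\ell^2$ norm in $t$. By \eqref{eq:calc} and \eqref{eq:bern}, the last term contributes at most $(\gamma Cs/j)^j\|\xi\|$. This is at most $\frac12\|\xi\|$, because $s/j\le L/j^2\le1/(2C\gamma)$. Hence
\[
\|\xi\|\le2\sqrt{3L}\,(2^\nu\gamma)^j\,\|\xi\|_\cD ,
\]
which proves \eqref{eq:samp}.

Inequality \eqref{eq:samp} says that restriction from $\cK$ to $\cD$ is bounded below by $1/\Lambda$. Its adjoint, the projection onto $\cK$ of sequences supported on $\cD$, therefore has a right inverse of norm at most $\Lambda$. In other words, for every $p\in H^2$ there is a $\tilde p$ supported on $\cD$ with
\begin{equation}\label{eq:correct}
p-\tilde p\in\Theta H^2,\qquad\|\tilde p\|\le\Lambda\|p\|_\Theta .
\end{equation}

\subsection{The Total Rate of the Pattern}

Put $\cA^+=\cA\cup[m,\infty)$ and $\cA^c=[0,m)\setminus\cA$. The set $\cA^+$ is thick. By \eqref{eq:samp}, every unit vector $\xi\in\cK$ has $\|\xi\|^2_{\cA^c}\le1-\Lambda^{-2}$. So every $x$ supported on $\cA^c$ satisfies
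\[
x^\T T_mT_m^\T x=\|x\|^2-\|x\|_\Theta^2\ge\Lambda^{-2}\|x\|^2 .
\]
The eigenvalues $\mu$ of the submatrix $(T_mT_m^\T)_{\cA^c}$ thus lie in $[\Lambda^{-2},1]$, where $-\log\mu\le\Lambda^2(1-\mu)$. Also $\sum(1-\mu)\le d_m$.

The minima in \eqref{eq:phi} are successive Schur complements, so their product is $\det(I+G_m)_\cA$. Jacobi's identity for complementary minors and \eqref{eq:det} now give
\begin{equation}\label{eq:total}
\sum_{k\in\cA}\phi_k=um+\tfrac12\log\det(T_mT_m^\T)_{\cA^c}\ge um-\tfrac12\Lambda^2d_m .
\end{equation}

\subsection{The Rate Is Not Concentrated}

Put $\beta=\eta/(4\nu C_1)$, and redefine $j=\lceil\beta\sqrt L\rceil$. Let $w=\lceil\kappa L\rceil$, where $0<\kappa\le\min\{\eta/2,1/(2K)\}$ is fixed below. For large $\ell$ we have $2\nu j\le w\le\min\{\ell,2\kappa L\}$ and $j\le2\beta\sqrt L$. On real polynomials of degree less than $w$, consider the quadratic form
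\[
Q(p)=\|p\|^2+\Lambda^2\|p\|_\Theta^2 .
\]

Suppose $p=b_1^jp'$ for a polynomial $p'$, and put $\varrho=1-j/w$. The atoms are distinct, so $|b_1(z)|\ge c_0(1-\varrho)$ on $|z|=\varrho$, with $c_0>0$ depending only on $\Theta$. Since $\varrho^{-w}\le e^{2j}$,
\[
\|p'\|\le\varrho^{-w}\|p'(\varrho\,\cdot)\|\le\Big(\frac{e^2w}{c_0j}\Big)^j\|p\| .
\]
Combining this with \eqref{eq:calc} and \eqref{eq:bern} for $s=1$ gives
\[
\|p\|_\Theta\le\Big(\frac{2Ce^2\kappa}{c_0\beta^2}\Big)^j\|p\| .
\]
Fix $\kappa$ so small that the base of this power is at most $e^{-C_1/\beta}$. This choice depends only on $\Theta$, $K$ and $\eta$.

Then $Q(p)\le2\|p\|^2$ on a subspace of codimension $\nu j$. So at most $\nu j$ eigenvalues of $Q$ exceed $2$, and none exceeds $2\Lambda^2$. For $0\le l<w$, let $e^{2\varphi_l}$ be the minimum of $Q$ over polynomials of the form $z^l+p_{l+1}z^{l+1}+\dots+p_{w-1}z^{w-1}$. We obtain
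\begin{equation}\label{eq:cluster}
\sum_{l<w}\varphi_l=\tfrac12\log\det Q\le\tfrac w2\log2+\nu j\log\Lambda\le\eta L .
\end{equation}

Now let $k\in\cA$ be followed by exactly $i$ positions in its run. We claim that
\begin{equation}\label{eq:compare}
\phi_k\le\varphi_l\qquad\text{whenever }w-1-l\le i .
\end{equation}
Let $p$ attain the minimum defining $\varphi_l$. Let $\cD$ be the part of $\cA^+$ after $k+i$, shifted left by $k-l$. It contains $\ell$ consecutive integers starting at a positive position no later than $w+L$, and such strings recur with period $L$. So $\cD$ is thick.

Take $\tilde p$ from \eqref{eq:correct}. Since $k\ge L-\ell\ge w>l$, the function $f=z^{k-l}(p-\tilde p)$ lies in $\Theta H^2$. It has $f_k=1$ and is supported on $\cA^+\cap[k,\infty)$. The supports of $p$ and $\tilde p$ are disjoint, so $\|f\|^2\le Q(p)$. The restriction $x$ of $f$ to $[0,m)$ is admissible in \eqref{eq:phi}, and
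\[
x^\T(I+G_m)x=\|T_m^{-1}x\|^2\le\|f/\Theta\|^2=\|f\|^2 .
\]
This proves \eqref{eq:compare}.

For the last $w$ positions of a run, use \eqref{eq:compare} with $l=w-1-i$. By \eqref{eq:cluster}, their $\phi_k$ sum to at most $\eta L$. At every other position all values of $l$ are allowed, so
\[
\phi_k\le\min_l\varphi_l\le\eta L/w\le\eta/\kappa .
\]
Put $\tau=\eta/\kappa$. There are $m/L$ runs, so \eqref{eq:total} gives
\[
\sum_{k\in\cA}\min\{\phi_k,\tau\}\ge(u-\eta)m-\tfrac12\Lambda^2d_m .
\]
For fixed $\ell$ the last term is $o(m)$, which completes the proof.

\section{Proofs of Corollaries~\ref{cor:cap} and~\ref{cor:threshold}}\label{app:cor}

The first statement of Corollary~\ref{cor:cap} combines Theorem~\ref{thm:main} with \eqref{eq:upper}.

For the second, put $P=\max_{x\in\cX}x^2$. The capacity $C_\cX(g)$ is at most $\log|\cX|$. It is also at most the water-filling capacity at power $P$ \cite{Hirt88}, which is the supremum of $\frac1{4\pi}\int\log(1+sg)$ over spectra $s\ge0$ with $\frac1{2\pi}\int s\le P$.

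Fix $t>0$. By the narrowband condition, the fraction $f_r$ of the circle on which $g_r>t$ tends to zero. On that set use $\log(1+sg)\le\log(1+g)+\log(1+s)$ and Jensen's inequality. Elsewhere use $\log(1+sg)\le ts$. The water-filling capacity is then at most
\[
C_G(g_r)+\tfrac12f_r\log(1+P/f_r)+\tfrac12tP .
\]
Let $r\to\infty$ and then $t\to0$. This gives $C_\cX(g_r)\le\min\{\log|\cX|,C_G(g_r)\}+o(1)$. Since $\cI\le C_\cX$, the second statement follows from the first.

Corollary~\ref{cor:threshold} follows by an area argument of the kind used in \cite{Kudekar17}. Let $S_k=X_k$ with probability $p$, and let $S_k$ be an erasure otherwise. Put $H=H(X_0)$ and $e_m(p)=m^{-1}H(X\mid Y,S)$. By Corollary~\ref{cor:cap}, $e_m(p)$ tends to $((1-p)H-u)^+$ in the stated order of limits. Differentiating with respect to each pilot probability gives
\[
-e_m'(p)=\chi_m(p),\qquad\chi_m(p)=\frac1m\sum_kH\big(X_k\mid Y,(S_i)_{i\ne k}\big).
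\]
The function $\chi_m$ is nonincreasing, so
\[
\chi_m(p)\le\frac{e_m(0)-e_m(p)}{p}\le\chi_m(0)\le H .
\]
If $u<H$, choose $p>0$ with $(1-p)H>u$. The middle term tends to $H$, so $\chi_m(0)\to H$, which is the first statement. If $u\ge H$, the middle term tends to zero for every $p>0$, so $\chi_m(p)\to0$. The error probability of the maximum a posteriori guess is at most the conditional entropy in nats, and the second statement follows.

\end{document}
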